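# Longest arcs of triaxial left-invariant Lorentzian structures on the universal cover of SL₂(ℝ)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podobryaev posed the longest-arc problem for the left-invariant structures $I_1u_1^2-I_2u_2^2-I_3u_3^2$ on $\widetilde{\mathrm{SL}}_2(\mathbb R)$ and studied it when two of the $I_i$ coincide. We remove this symmetry assumption and determine which timelike geodesic segments are longest in all remaining cases, including the sub-Lorentzian limits. For $I_1<I_2<I_3\le\infty$ the cut time is given by elliptic integrals, and the cut locus is an infinite chain of leaves lying alternately in two planes. For $I_2<I_1\le I_3\le\infty$ geodesics are longest exactly until they meet an explicit hypersurface, beyond which the distance is infinite. The second result also corrects the claim that the prolate $\mathrm{SO}_{1,1}$-symmetric structures are controllable and have no longest arcs.

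## 1. Introduction

### The problem

Let $e_1,e_2,e_3$ be the anticommuting split quaternion units, with $-e_1^2=e_2^2=e_3^2=1$ and $e_1e_2=e_3$. They span $\mathfrak g=\mathfrak{sl}_2(\mathbb R)$. For $q=q_0+\vec q=q_0+\sum q_ie_i$ put
$$\langle q,q\rangle=q_0^2+q_1^2-q_2^2-q_3^2.$$
Let $G$ be the universal cover of the group $\{\langle q,q\rangle=1\}$. It has global coordinates $(c,w)\in\mathbb R\times\mathbb C$, where
$$z:=q_0+iq_1=e^{ic}\sqrt{1+|w|^2},\qquad w=q_2+iq_3 .$$

A Lipschitz curve is *admissible* if $\dot g=gu$ with $u$ in the cone
$$\mathcal C=\{u_1\ge0,\ \ |u|^2:=u_1^2/a_1-u_2^2/a_2-u_3^2/a_3\ge0\}.$$
Its length is $\int|u|$. This is the problem of [P1], with $a_i=1/(4I_i)$. Conjugation by $\exp(\pi e_1/4)$ exchanges $a_2$ and $a_3$, so we assume $a_1,a_2>0$ and $a_2\ge a_3\ge0$. The value $a_3=0$ means the sub-Lorentzian constraint $u_3=0$.

Let $d(x)$ be the supremum of the lengths of admissible curves from $1$ to $x$, with $d(x)=0$ if $x$ is not attainable. Put
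$$a=\operatorname{diag}(a_1,a_2,a_3),\qquad H(X)=\langle aX,X\rangle,\qquad K(X)=\langle X,X\rangle.$$
By a *geodesic* we mean a unit-speed timelike geodesic, that is, a solution of
$$\dot g=gu,\qquad u=ah,\qquad \dot h=[h,ah],\qquad H(h)=1,\quad h_1>0. \tag{1}$$
Both $ghg^{-1}$ and $k:=K(h)$ are constant along it. The *cut time* is the supremum of the times up to which the geodesic is a longest arc.

### Previously known results

* **$a_1=a_2>a_3\ge0$.** The main theorem of [P1] gives the cut time: it is $\pi/(a_2\sqrt k)$ for $k>0$ and $\infty$ otherwise. The cut locus is the line $\{c=\pi,\ q_2=0\}$. For $a_3=0$ see also [GV].
* **$a_1\ge a_2=a_3$.** By [P2], the same formula gives the cut time. For $a_1>a_2$ the cut locus is the ray $\{w=0,\ c\ge\pi a_1/a_2\}$.
* **$a_1>a_2$.** Longest arcs to attainable points exist [P3].
* **$a_1<a_3$.** The cone contains a controllable circular cone [P2] (see also [N]), so $d\equiv\infty$.
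* **$a_1=a_3<a_2$.** This is the prolate case of [P1]. Theorem 4 and Corollary 2 there assert that every point is attainable and that no longest arc exists. Both assertions are false, as shown below. These are spacelike warped anti-de Sitter spaces, for which the absence of closed timelike curves is known in physics; see [BS].

I know of no previous determination of the cut time when the three $a_i$ are distinct.

### New results

Theorems A and B cover every case other than the known ones $a_1=a_2$ and $a_1<a_3$.

Put $P(\zeta)=\prod_{i}(\zeta-a_i)$ and $Q(\zeta)=(1-k\zeta)P(\zeta)$. For $i=2,3$ let $\zeta_i(t)$ be the elliptic function defined by
$$\ddot\zeta_i=8Q'(\zeta_i),\qquad \zeta_i(0)=a_i,\qquad\dot\zeta_i(0)=0 .$$
Thus $\dot\zeta_i^2=16Q(\zeta_i)$. Set
$$\psi_i=2\sqrt k\int_0^t\zeta_i,\qquad S_i=\frac{\sin\psi_i}{\sqrt k},\qquad W_i=\frac{(1-a_1k)S_i^2}{a_1-\zeta_i}.$$
The functions $S_i$ and $\cos\psi_i$ are real analytic in $k$, also for $k\le0$.

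**Theorem A.** *Let $a_1>a_2\ge a_3\ge0$, so that $k\le 1/a_1$. For $k>0$ define $t_i(k)$ by $\psi_i(t_i)=\pi$, and put $t_*=\min(t_2,t_3)$. For $k\le0$ put $t_*=\infty$.*

1. *The cut time of every geodesic is $2t_*(k)$.*
2. *The cut locus is the union of the following sets $\Gamma_k$, $0<k\le1/a_1$. Write $\{i,j\}=\{2,3\}$ with $t_i=t_*$, and put*
$$c_k=\pi+2\int_0^{t_*}\sqrt{(a_1-\zeta_i)(1-k\zeta_i)}\,dt .$$
*If $t_2=t_3$ or $k=1/a_1$, then $\Gamma_k=\{(c_k,0)\}$. Otherwise $\Gamma_k$ is the nondegenerate arc through $(c_k,0)$ given by*
$$q_i=0,\qquad a_iq_0^2+a_jq_1^2-a_1q_j^2=\zeta_i(t_*),\qquad q_j^2\le W_j(t_*).$$
3. *The points $(c_k,0)$ fill a ray. If $a_2>a_3$, then $\sin2c$ has the sign of $t_3-t_2$ on $\Gamma_k$, for every $0<k<1/a_1$.*

So for $a_2>a_3$ the cut locus is an infinite chain of two-dimensional leaves. They lie alternately in the planes $q_2=0$ and $q_3=0$, and are joined at points $(n\pi/2,0)$.

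**Theorem B.** *Let $0\le a_3\le a_1<a_2$. Define $\delta\in(0,\pi/2]$ and $\Omega\subset G$ by*
$$\sin^2\delta=\frac{a_2-a_1}{a_2-a_3},\qquad \Omega=\Big\{c<\pi-\delta-\arcsin\frac{|q_2|}{\sqrt{1+|w|^2}}\Big\}.$$

1. *A geodesic segment starting at $1$ is a longest arc if and only if it ends in $\overline\Omega$.*
2. *Every attainable point of $\Omega$ is reached by a longest arc, which is unique if $d>0$ there.*
3. *We have $d=\infty$ on $G\setminus\overline\Omega$. No point with $c\le-\pi/2$ is attainable.*

In the prolate case of [P1], in the notation of that paper, $q_0\pm q_3=e^{\pm\tau\mu\bar h_3}(\cos\tau\pm\bar h_3\sin\tau)$. Theorem B, with $\delta=\pi/2$ and the indices $2,3$ exchanged, therefore gives the cut time $\frac{2I_1}{|h|}\operatorname{arccot}|\bar h_3|$.

The use of reflections and midpoint parameters follows Sachkov's method, as in [MS]. The variables $\xi_i$ in §6 resemble those of the discrete Euler top [PS], and the index form reduction there is in the style of O'Neill [O]. We use the maximum principle [AS] and the standard index theory of timelike geodesics [BEE].

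## 2. Preliminaries

Put $b_1=a_2-a_3$, $b_2=a_1-a_3$ and $b_3=a_2-a_1$. Then $b_1=b_2+b_3$, and $[X,aX]_i=2b_iX_jX_l$ for $\{i,j,l\}=\{1,2,3\}$. On $\mathfrak g$ we have $XY=-\langle X,Y\rangle+\frac12[X,Y]$ and
$$\langle[X,Y],[X',Y']\rangle=4\big(\langle X,X'\rangle\langle Y,Y'\rangle-\langle X,Y'\rangle\langle Y,X'\rangle\big).\tag{2}$$
We also use
$$\exp(\alpha e_1)\,(c,w)\,\exp(\alpha'e_1)=(c+\alpha+\alpha',\,we^{i(\alpha-\alpha')}).\tag{3}$$

**Lemma 1.**
(a) *A longest arc of positive length is a reparametrized geodesic.*
(b) *A proper subarc of a longest geodesic is the only longest arc between its ends.*
(c) *The function $d$ is lower semicontinuous jointly in $(a,x)$. Hence limits of longest geodesic segments are longest, even when $a$ varies.*

*Proof.* A nonzero solution of $\dot h=[h,u]$ cannot have $h_1=h_2=0$ on a set of positive measure where $u_1>0$. Indeed, $0=\dot h_2=2h_3u_1$ almost everywhere on that set.

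(a) This observation excludes abnormal extremals of positive length. The normal case of the maximum principle is (1).

(b) Replace the subarc by another longest arc. By (a) the result is a geodesic. It shares an arc with the original geodesic, so the two coincide.

(c) Take a curve of positive length and write its control as $u=\sqrt a\,v$, with $K(v)=|u|^2$. On some set of positive measure, $v$ lies in a compact subset of $\{K>0\}$. By the observation, the endpoint map is a submersion with respect to bounded perturbations of $v$ supported on that set. The implicit function theorem, with parameter $\sqrt a$, gives admissible curves of almost the same length for all nearby $(a,x)$. ∎

We parametrize segments by their midpoints. Let $(g,h)$ solve (1) with $g(0)=1$ and $h(0)=m$. The *segment* $(m,t)$ is $g|_{[-t,t]}$, translated to start at $1$. It has length $2t$ and endpoint
$$x(m,t)=g(-t)^{-1}g(t),$$
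whose coordinates we call $q_0,\dots,q_3$. Different $m$ give different curves, because $u$ determines $h$; when $a_3=0$, use $\dot h_2=2a_1h_1h_3$.

Write $h_\pm=h(\pm t)=E\pm O$ and $u_\pm=ah_\pm$. Then
$$p:=xh_+=h_-x,\qquad \dot x=u_-x+xu_+.\tag{4}$$

For $i=2,3$ let $R_i$ be the anti-automorphism that changes the sign of $q_i$. The curve $R_ih(-t)$ solves the equation for $h$, and $x(R_im,t)=R_ix(m,t)$.

## 3. Causality

The Möbius action on the circle lifts to the action of $G$ on $\mathbb R$ given by
$$x\cdot\theta=\theta+2\arg(z-iwe^{-i\theta}),\tag{5}$$
where the argument is taken within $\pi/2$ of $c$. An element $u\in\mathfrak g$ generates the vector field
$$V_u(\theta)=2(u_1-u_2\cos\theta-u_3\sin\theta).$$
The minimum of $V_u(\theta)$ over $u\in\mathcal C$ with $u_1=1$ has the sign of $a_1-a_2\cos^2\theta-a_3\sin^2\theta$.

Suppose $a_1\ge a_3$. Then every attainable $x$ satisfies $x\cdot\frac\pi2\ge\frac\pi2$, and hence $c>-\pi/2$. This already disproves [P1, Theorem 4].

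In the setting of Theorem B, $V_u\ge0$ on $[\delta,\pi-\delta]+\pi\mathbb Z$ for all $u\in\mathcal C$, with strict inequality if $|u|>0$. For fixed $w$, the quantity $\frac12(x\cdot\delta+\delta)=\arg(ze^{i\delta}-iw)$ increases with $c$. It equals $\pi$ at $c=\pi-\delta-\arcsin(q_2/|z|)$. Therefore
$$\Omega=\{x:\ x\cdot\delta<2\pi-\delta,\ \ x\cdot(\pi+\delta)<3\pi-\delta\}.$$

It follows that if an admissible curve from $1$ ends in $\Omega$, then so does each of its subarcs, translated to start at $1$. If a geodesic ends in $\overline\Omega$, its proper subarcs end in $\Omega$. Taking the imaginary parts of $ze^{i\delta}\mp iw$, we also get
$$q_0\sin\delta+q_1\cos\delta>|q_2|\quad\text{at attainable points of }\Omega.\tag{6}$$

**Lemma 2.** *Let $\mathcal K$ be a compact subset of $G$ in the setting of Theorem A, or of $\Omega$ in the setting of Theorem B. Then $\int u_1$ is bounded over admissible curves from $1$ to $\mathcal K$. Consequently, on $G$ or $\Omega$ respectively, longest arcs to attainable points exist and $d$ is finite and continuous.*

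*Proof.* The consequence follows from weak compactness of the controls, concavity of $|u|$ and Lemma 1(c). To prove the bound, normalize $u_1=1$. Each point $g(s)^{-1}\cdot\theta$ moves with velocity $-V_u$.

*Case $a_1>a_2$.* This velocity is bounded above by a negative constant, and the bound follows.

*Case $a_3<a_1<a_2$.* Choose $\delta<\delta'<\delta''<\pi/2$ such that, on $\mathcal K$,
$$x\cdot\delta'<2\pi-\delta'',\qquad x\cdot(\pi+\delta')<3\pi-\delta''.$$
Put $J=[2\pi-\delta'',2\pi-\delta']$. On the set $[\delta',\pi-\delta']+\pi\mathbb Z$ the velocity is bounded above by a negative constant. So for $\theta\in J$ the point $g(s)^{-1}\cdot\theta$ stays in $[\delta',2\pi-\delta']$ and spends bounded time in that set. The same holds after a shift by $\pi$. Thus, outside a set of times of bounded measure,
$$g^{-1}J\subset\pi+[-\delta',\delta'],\qquad g^{-1}(J+\pi)\subset2\pi+[-\delta',\delta'].$$

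These conditions define a compact subset of $G$. Indeed, they bound $c$, and the two target arcs are disjoint modulo $2\pi$, whereas a divergent sequence of Möbius maps subconverges to a constant off one point.

The derivative of $g(s)\cdot\frac\pi2$ is positive, and it has a positive lower bound on this compact set. Its integral is bounded, so the total time is bounded.

*Case $a_3=a_1<a_2$.* By (6), $A_\pm=q_0\pm q_2$ is positive along the curve. The functions $X_\pm=(q_1\pm q_3)/A_\pm$ satisfy $\dot X_\pm=(u_1\pm u_3)/A_\pm^2\ge0$, so they are nonnegative and bounded. Also $A_+A_-=(1+X_+X_-)^{-1}\le1$, and
$$(\log A_\pm)^{\cdot}\le|u_2|\le\sqrt{(a_2/a_1)\dot X_+\dot X_-}.$$
Hence $A_\pm$ is bounded, and so is $\int u_1$. ∎

**Lemma 3.** *In the setting of Theorem B, $d=\infty$ outside $\overline\Omega$.*

*Proof.* By the symmetry $w\mapsto-w$, assume $x\cdot\beta>2\pi-\beta$ for some $\beta\in(0,\delta)$. Replacing $x$ by $\exp(-\alpha e_1)x$ with $\alpha\ge0$, assume also $x\cdot\beta<4\pi-\beta$.

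Say that a family in $G$ has *type* $(r,r')$ if its action converges to the constant $r'$ on $(r,r+2\pi)$. Along such a family $|w|\to\infty$.

For small $\epsilon\in(0,\beta)$, the vector $v=e_1\cos\epsilon+e_2$ is timelike, and $\exp(sv)$ has type $(\epsilon,2\pi-\epsilon)$ as $s\to\infty$. At each point of $(-\delta,\delta)$ some admissible $V_u$ is negative. So there are attainable $g_1,g_2$ with $g_1\cdot(-\epsilon)=-\beta$ and $g_2\cdot\beta=\epsilon$.

Then $F_s=g_1\exp(sv)g_2$ has type $(\beta,2\pi-\beta)$, and $F_s^{-1}$ has type $(-\beta,\beta)$. Hence $y_s=F_s^{-1}xF_s^{-1}$ has type $(-\beta,2\pi+\beta)$.

Choose $s'\to\infty$ with $|w(F_{s'})|=|w(y_s)|$. By (3) we can write
$$y_s=\exp(\alpha e_1)F_{s'}\exp(\alpha'e_1),\qquad|\alpha'-\beta|\le\pi/2.$$
Comparing types gives $\alpha'\to\beta$ and then $\alpha\to\beta$. So $y_s$ is attainable for large $s$. Since $x=F_sy_sF_s$, we get $d(x)\ge s|v|\to\infty$. ∎

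This proves Theorem B(3).

## 4. A factorization of the endpoint

Define $D^{(2)}=(O_1,E_2,O_3)$ and $D^{(3)}=(O_1,O_2,E_3)$.

**Lemma 4.** *Suppose that $a_1>a_2$ and $i\in\{2,3\}$, or that $0<a_3<a_1<a_2$ and $i=3$. Let $m_i\ne0$ and $D=D^{(i)}$. Then $K(D)<0$. With $r_i=\operatorname{sgn}(m_i)\sqrt{-K(D)}$,*
$$\frac{H(D)}{K(D)}=\zeta_i,\qquad q_i=r_iS_i,\qquad p_i=r_i\cos\psi_i,\tag{7}$$
$$r_i^2\,\dot\zeta_i=4b_1\frac{D_2D_3}{E_1}(1-k\zeta_i).\tag{8}$$
*If $q_i=0$, then $e_ix$ is proportional to $D$.*

If $m_i=0$, then $D=0$ and $q_i=p_i=0$, and we put $r_i=0$.

*Proof.* Let $\tilde h(t)=R_ih(-t)$. Then $D=(h-\tilde h)/2$, and $D\ne0$ because distinct solutions never meet. Put $M=(h+\tilde h)/2$ and $n=[D,aD]$.

The two solutions have the same integrals, so $M$ is orthogonal to $D$ and $aD$. Since $M_1=E_1>0$, it follows that $n=\nu M$ with $\nu=2b_1D_2D_3/E_1$. From $\dot D=[D,aM]+[M,aD]$ we get
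$$K(D)^{\cdot}=-2\langle M,n\rangle,\qquad H(D)^{\cdot}=-2\langle aM,n\rangle .$$

While $K(D)<0$, put $\zeta=H(D)/K(D)$. Then $\langle(a-\zeta)D,D\rangle=0$, so $\langle(a-\zeta)M,M\rangle=1-k\zeta$. Hence $K(D)\dot\zeta=-2\nu(1-k\zeta)$, which is (8) for $\zeta$. Expanding in coordinates gives
$$\nu^2(1-k\zeta)=\langle(a-\zeta)n,n\rangle=4P(\zeta)K(D)^2 .$$
Thus $\dot\zeta^2=16Q(\zeta)$. Moreover $\zeta(0)=a_i$, and (8) gives $\ddot\zeta(0)=8Q'(a_i)$. By analyticity $\zeta=\zeta_i$.

Next we check that $K(D)$ stays negative. The reverse Cauchy–Schwarz inequality gives $H(D)\le0$, strictly if $a_3>0$.

* If $a_1>a_2$, use $a_1K(D)=H(D)-(a_1-a_2)D_2^2-(a_1-a_3)D_3^2$.
* In the other case $\zeta_3$ stays between $a_3$ and an adjacent root of $Q$, so $0<\zeta_3\le a_1$. Since $H(D)<0$, $K(D)$ cannot reach $0$.

Now let $y=e_ix$, so that $y_0=q_i$ and $(yh)_0=p_i$. Since $R_iX=-e_iXe_i$ on $\mathfrak g$, (4) becomes
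$$yh+\tilde hy=0,\qquad \dot y=y(ah)-(a\tilde h)y.\tag{9}$$
These equations imply
$$2y_0M+[\vec y,D]=0,\qquad(yh)_0=-\langle\vec y,D\rangle,\qquad\dot y_0=-2\langle\vec y,aD\rangle.$$
The first relation proves the last claim of the lemma. Pairing it with $n$ and using (2) gives
$$(y_0/r_i)^{\cdot}=2\zeta_i\,(yh)_0/r_i.$$
The quaternion $yh$ also satisfies (9), and $yh^2=-ky$. Therefore
$$(q_i/r_i)^{\cdot}=2\zeta_i\,p_i/r_i,\qquad(p_i/r_i)^{\cdot}=-2k\zeta_i\,q_i/r_i .$$
The initial values are $0$ and $1$, which gives (7). ∎

We also need derivatives in $k$ at fixed $t$. Suppose $1-k\zeta_i>0$. The time change $ds=\sqrt{1-k\zeta_i}\,dt$ makes $\zeta_i$ independent of $k$. Differentiating
$$t=\int\frac{ds}{\sqrt{1-k\zeta_i}},\qquad\psi_i=2\sqrt k\int\frac{\zeta_i\,ds}{\sqrt{1-k\zeta_i}}$$
gives
$$\partial_k\zeta_i=-\tfrac12N_i\dot\zeta_i,\qquad\partial_k\psi_i=\frac{(1-k\zeta_i)N_i}{\sqrt k},\qquad N_i:=\int_0^t\frac{\zeta_i\,dt}{1-k\zeta_i}.\tag{10}$$

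## 5. Proof of Theorem A

Here $\zeta_2$ and $\zeta_3$ oscillate in $[a_3,a_2]$, and $1-k\zeta_i>0$. By (10), $t_*$ is continuous and strictly decreasing on $(0,1/a_1]$. It tends to $\infty$ as $k\to0$.

For $k<1/a_1$, the possible midpoints form a single periodic orbit of $h$, lying over the ellipse
$$(a_1-a_2)m_2^2+(a_1-a_3)m_3^2=1-a_1k.$$
The value $k=1/a_1$ gives the axial geodesic $w=0$.

The form $H-a_1K$ does not involve the first coordinate. Summing its values on $D^{(2)}$ and $D^{(3)}$ gives
$$(a_1-\zeta_2)r_2^2+(a_1-\zeta_3)r_3^2=(H-a_1K)(E)+(H-a_1K)(O)=1-a_1k.\tag{11}$$
By (7), the $w$-coordinate of $x(m,t)$ therefore lies on the possibly degenerate ellipse with semi-axes $\sqrt{W_2}$ and $\sqrt{W_3}$. The main point of the proof is that these ellipses are nested.

**Lemma 5.** *If $k<1/a_1$ and $0<t<t_*(k)$, then $\partial_kW_i<0$ for $i=2,3$.*

*Proof.* Drop the index $i$ and put
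$$A=1-a_1k,\quad F=1-k\zeta,\quad f=a_1-\zeta,\quad\lambda=\frac{\cos\psi}S,\quad\mu=\frac{\dot\zeta}{4Ff},\quad y=\lambda-k\mu .$$
Let $Y=2AFy$ and $L=\partial_k\log W$. By (10),
$$kAL=NY-1.$$
The equations for $\zeta$ and $\psi$ give
$$Ff\mu^2=(a_2-\zeta)(\zeta-a_3),\qquad\dot F=-4kFf\mu,$$
$$\dot\lambda=-2\zeta(k+\lambda^2),\qquad\dot\mu=2(a_2+a_3-2\zeta)+2\mu^2(kf+F).$$
Substituting, we obtain $\dot Y+\dot NY^2=-4kAF\Phi$, where
$$\Phi=a_1\zeta y^2+2a_1\mu y+(1+kf)\mu^2+a_2+a_3-\zeta .$$
Completing the square gives
$$\zeta\Phi=a_1(\zeta y+\mu)^2+a_2a_3.$$
Since $\zeta\ge0$ has at most isolated zeros, $\Phi\ge0$. Differentiating $kAL=NY-1$ now yields
$$\dot L=-\dot NY\,L-4FN\Phi\le-\dot NY\,L.$$
By continuity this holds for $k=0$ as well.

The leading Taylor term of $S$ at $t=0$ is $2a_it$, or $\frac83a_1a_2t^3$ if $a_i=0$. It does not depend on $k$. Hence $L(0+)=-a_1/A<0$, and the differential inequality keeps $L$ negative. ∎

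**Lemma 6.** *For fixed $k$ and $t$, the pair $(r_2,r_3)$ determines $m$.*

*Proof.* The signs of $r_2,r_3$ are those of $m_2,m_3$. So it suffices to show that $K(D^{(2)})$ is strictly monotone on each quarter of the orbit where $m_2m_3\ne0$.

Use the notation of Lemma 4 with $i=2$. Moving the midpoint along the orbit changes $D$ at the rate $\dot M=[M,aM]+[D,aD]$. Thus $K(D)$ changes at the rate $2\langle D,[M,aM]\rangle$.

The vector $M=(E_1,O_2,E_3)$ is not an eigenvector of $a$, because $E_1>0$ and $K(D^{(3)})<0$. Since $D$ is orthogonal to $M$ and $aM$, the bracket $[M,aM]$ is a nonzero multiple of $D$. The rate is therefore nonzero. ∎

**Non-axial segments with $t>t_*$ are not longest.** Let $t_i=t_*$. Such a segment contains a proper subsegment $(m',t_i)$ with $m'_i\ne0$. By (7) its endpoint has $q_i=0$. So the different segment $(R_im',t_i)$ has the same endpoint and length, and Lemma 1(b) applies.

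**Segments with $t\le t_*$ are longest.** Let $t<t_*(k)$ and $x(m,t)=(c,w)$. We have $d(c,w)\ge2t$ and $d(-\pi/2,w)=0$. By Lemma 2, some point $(c',w)$ has $d=2t$. It is reached by a longest segment $(m',t)$. Put $k'=K(m')$. By the previous paragraph, either $t\le t_*(k')$ or $k'=1/a_1$.

If $k'\ne k$, Lemma 5 shows that one of the two ellipses lies strictly inside the other. Both contain $w$, so $k'=k$. Now $r_i=q_i/S_i$ and Lemma 6 give $m'=m$. Thus $(m,t)$ is longest. The case $t=t_*$ follows from Lemma 1(c).

**The axial geodesic.** By (3), $d(c,0)$ is strictly increasing for $c\ge0$. Given $t>t_*(1/a_1)$, choose $k<1/a_1$ with $t=t_*(k)=t_i(k)$. Take a midpoint on that orbit with $m_j=0$, where $\{i,j\}=\{2,3\}$. This gives a non-axial longest segment ending at the unique point of the axis with $d=2t$. By Lemma 1(b), the axial geodesic cannot be longest beyond length $2t$. This proves (1).

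**The cut locus.** Let $k<1/a_1$ and $t=t_i=t_*$. Then $q_i=0$, and $q_j$ ranges over $[-\sqrt{W_j},\sqrt{W_j}]$ as $m$ runs over its orbit. If $t_2=t_3$, then $w=0$, and the condition $d=2t_*$ determines the endpoint.

By Lemma 4, $D^{(i)}$ is proportional to
$$e_2x=(-q_3,q_0,-q_1)\qquad\text{or}\qquad e_3x=(q_2,q_1,q_0),$$
respectively. So $H(D)=\zeta_iK(D)$ is the conic equation in Theorem A(2).

Suppose $a_2>a_3$. By (8), $q_0q_1$ has the sign of $-\dot\zeta_2$ if $i=2$, and of $\dot\zeta_3$ if $i=3$. Let $T$ be the half-period of these functions. The function $\zeta_2-\zeta_3$ is even, $T$-antiperiodic and positive on $[0,T/2)$. Hence $\psi_2-\psi_3$ has the sign of $\sin(\pi t/T)$, as do $-\dot\zeta_2$ and $\dot\zeta_3$. This proves the sign statement in Theorem A(3). When $t_2\ne t_3$, the connected set $\Gamma_k$ therefore stays in one open quadrant of $c$, where the conic equation determines $c$ from $q_j$.

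To locate the centre of the arc, take $m_j=0$. Then $D^{(i)}=(0,h_2,h_3)$, and (11) gives $h_1^2=(1-k\zeta_i)/(a_1-\zeta_i)$. By time $\pm t$, the vector $(h_2,h_3)$ has turned through the angle $\mp\vartheta$, where
$$\vartheta=2\int_0^t(a_1-\zeta_i)h_1\,dt.$$
By (4), $\exp(-\vartheta e_1/2)\,x\,\exp(-\vartheta e_1/2)$ commutes with $h^\circ=h_1e_1+r_ie_i$. By (7) and continuity in $t$, it equals $\exp(\psi_ih^\circ/\sqrt k)$. At $\psi_i=\pi$ this is the central element $(\pi,0)$. Hence $x=(\pi+\vartheta,0)=(c_k,0)$.

The case $k=1/a_1$ follows by continuity. Finally, $d(c_k,0)=2t_*(k)$ shows that the points $(c_k,0)$ fill a ray. ∎

## 6. Proof of Theorem B

Until §6.4 assume $0<a_3<a_1<a_2$. Then all $b_i$ are positive, $\sin^2\delta=b_3/b_1$ and $\cos^2\delta=b_2/b_1$. Let $\mathcal U$ be the open set of segments $(m,t)$, $t>0$, that end in $\Omega$. We show that $x:\mathcal U\to\Omega$ is injective.

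### 6.1. Algebraic coordinates

Using the reflections, assume $m_2,m_3\ge0$, and suppose they are not both zero. Call $m$ *generic* if $m_2m_3>0$ and $ka_i\ne1$ for all $i$.

The system
$$\dot E_i=2b_i(E_jO_l+O_jE_l),\qquad\dot O_i=2b_i(E_jE_l+O_jO_l)$$
shows that $E_i\ge m_i$, $O_i\ge0$ and $O\neq0$ for $t>0$. Since $O$ is orthogonal to $E$ and $aE$, we have $O=\frac\rho2[E,aE]$ with $\rho>0$. Equation (4) gives $[E,\vec q]=2q_0O$. So for some real $\sigma$,
$$O_i=\rho b_iE_jE_l,\qquad q_i=\rho B_iE_i,\qquad B_i:=a_iq_0+\sigma.\tag{12}$$
Note that $b_1B_1=b_2B_2+b_3B_3$ and $B_2-B_1=b_3q_0$.

Put $\xi_i=\sqrt{b_jb_l}\,\rho E_i$. As $t\to0$ we have $\rho\sim2t$, $\xi_i\to0$ and $B_i\to a_i$.

Substitute (12) into $1-ka_i=(H-a_iK)(E)+(H-a_iK)(O)$. This gives
$$\rho^2b_3(1-ka_3)=(\xi_1^2-\xi_2^2)(1-\xi_3^2),\tag{13}$$
$$\rho^2b_1(1-ka_1)=(\xi_3^2-\xi_2^2)(1-\xi_1^2),\qquad\rho^2b_2(1-ka_2)=(\xi_3^2-\xi_1^2)(1-\xi_2^2).$$
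Hence $\xi_i<1$ for generic $m$, and $\xi_i\le1$ always. For generic $m$, equation (8) shows that $1-k\zeta_3$ and $\dot\zeta_3$ have the sign of $1-ka_3$ for all $t>0$ for which the segment is defined.

Substituting (12) into $p_3=q_0E_3+q_1O_2-q_2O_1$ and into (6) gives
$$b_3p_3=E_3\big[B_2(1-\xi_2^2)-B_1(1-\xi_1^2)\big],\tag{14}$$
$$B_2(1-\xi_2)>B_1(1-\xi_1)\quad\text{on }\mathcal U.\tag{15}$$

**Lemma 7.** *On $\mathcal U$ we have $B_1,B_2>0$ and $S_3>0$. For generic $m$ also $B_3>0$. If $ka_3>1$, then $\xi_2>\xi_1$, $B_2>B_1$ and $p_3\ge0$, with $p_3>0$ when $m_3>0$.*

*Proof.* Let $m$ be generic, and suppose some $B_i$ vanishes for the first time. At that time (15) gives $B_2>0$. So $B_3=0$ and $B_2>B_1>0$.

The bracket in (14) is then positive. This is clear if $\xi_2\le\xi_1$, and follows from (15) otherwise. But this time is the first positive zero of $S_3$, where $p_3=-r_3<0$. This is a contradiction.

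So for generic $m$ all $B_i$ are positive, and $\psi_3<\pi$ if $k>0$. The last inequality extends to all of $\mathcal U$, including the axis, because $\mathcal U$ is open and $\psi_3$ increases strictly in $t$. For $k\le0$, $S_3>0$ is automatic. By continuity $B_i\ge0$ in general, and (15) then gives $B_2,B_1>0$.

The final statement follows from (13), (15) and (14), in that order. ∎

In particular, $\operatorname{sgn}q_i=\operatorname{sgn}m_i$ on all of $\mathcal U$, for $i=2,3$.

### 6.2. Absence of conjugate points

**Lemma 8.** *The map $x:\mathcal U\to\Omega$ is a local diffeomorphism.*

*Proof.* Suppose a segment in $\mathcal U$ has conjugate ends. Normalize the index form to be positive on short segments. On a slightly longer segment it takes a negative value, and this persists when $m$ is perturbed. So we may assume that $m$ is generic and that $t$ is the first half-length at which the ends are conjugate.

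Put $U(s)=g(s)u(s)g(s)^{-1}$. Since $\dot h\ne0$ is $H$-orthogonal to $h$,
$$\langle m,[U,\dot U]\rangle=H(\dot h)<0.$$
So $U$ turns strictly monotonically about the origin in the plane $\mathfrak g/\mathbb Rm$. Let $\Theta$ be the angle it sweeps on $[-t,t]$. Comparisons of $\Theta$ with multiples of $\pi$ do not depend on the Euclidean structure chosen.

*Step 1: $\pi\le\Theta\le2\pi$.* The normal parts of right-invariant fields are Jacobi fields. Let $X$ be the one generated by $m$. It never vanishes, since $[h,u]\neq0$. Its Wronskian with the field generated by $Y\in\mathfrak g$ is $\pm\langle m,[m,Y]\rangle=0$.

Let $f$ be a unit normal field orthogonal to $X$, and define $\omega$ by $(X/|X|)'=\omega f$. On fields $\alpha X+yf$ the index form is
$$\int(|X|\alpha'-2\omega y)^2+\int(y'^2-\mathcal Ry^2),$$
where $\mathcal R$ is $3\omega^2$ plus the $ff$-entry of the curvature operator.

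A Jacobi field has zero Wronskian with $X$ exactly when $|X|\alpha'=2\omega y$, and then $y''+\mathcal Ry=0$. For the field generated by $Y$, the component $y$ is $\det(U,m,Y)$ times a fixed nonvanishing function. So consecutive zeros of solutions of this scalar equation correspond to half-turns of $U$.

If $\Theta<\pi$, the index form is therefore positive definite. If $\Theta>2\pi$, the second integral is negative definite on a two-dimensional space. That space contains some $y\neq0$ with $\int\omega y/|X|=0$, so the index form takes a negative value. Neither is possible at the first conjugate time.

*Step 2: a variation with fixed endpoint.* Fix $x$ and vary $\sigma$ in (12), choosing $\rho$ so that $H(E+O)=1$. The resulting vectors $h_\pm=E\pm O$ still satisfy $h_-x=xh_+$ and $H(h_\pm)=1$. Write $\partial$ for the derivative in $\sigma$, and $\partial k$ for $\partial K(h_+)$. Since $\xi_i=\sqrt{b_jb_l}\,q_i/B_i$, we have $\partial\xi_i=-\xi_i/B_i$. In particular $\partial h_\pm\ne0$.

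We claim that $\partial k$ has the sign of $\sin\Theta$, for all half-lengths up to $t$. The vector
$$g(t)\,\partial h_+\,g(t)^{-1}=g(-t)\,\partial h_-\,g(-t)^{-1}$$
is orthogonal to both $U(t)$ and $U(-t)$.

These two vectors are independent. Otherwise $\langle U,m\rangle=1$ would make them equal, so that $xu_+=u_-x$. But by (12), the vector part of $xu_+-u_-x$ has components $2B_iO_i\ne0$.

Consequently $\partial k$ is $\langle m,[U(-t),U(t)]\rangle$ times a continuous nonvanishing function of $t$. As $t\to0$ we have $\partial h_+\to km-a^{-1}m$, so
$$\partial k\to2\big(k^2-\langle a^{-1}m,m\rangle\big).$$
This limit is positive, by the reverse Cauchy–Schwarz inequality for $H$ applied to $m$ and $a^{-1}m$. The claim follows. By Step 1, $\partial k\le0$ at our conjugate time.

*Step 3: the case $ka_3<1$.* By the Gauss lemma, some nonzero variation of $m$, at fixed $t$, leaves $x$ stationary. It changes $h_\pm$ by a nonzero multiple of $\partial h_\pm$. So (7) and (10) give, for $\zeta=H(D^{(3)})/K(D^{(3)})$,
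$$\partial\zeta=-\tfrac12N_3\,\dot\zeta_3\,\partial k\ge0 .$$

On the other hand, (12) gives
$$\zeta-a_3=\frac{b_1b_2(1-\chi)}{b_1-b_2\chi},\qquad\chi=\frac{1-\xi_1^2}{1-\xi_2^2},$$
and this expression has negative derivative in $\chi$. Moreover,
$$\tfrac12\,\partial\log\chi=\frac{\xi_1^2}{1+\xi_1}\cdot\frac1{B_1(1-\xi_1)}-\frac{\xi_2^2}{1+\xi_2}\cdot\frac1{B_2(1-\xi_2)} .$$
This is positive by (15), because $\xi_1>\xi_2$ by (13). So $\partial\zeta<0$, a contradiction.

*Step 4: the case $ka_3>1$.* By Lemma 7, $p_3>0$ on $(0,t]$, so $\psi_3(t)<\pi/2$. By (2), the angular speed of $U$ in the Euclidean plane $m^\perp$ is $2\sqrt k\,H(\dot h)/K(\dot h)$.

Since $b_3h_2^2-b_2h_3^2=ka_1-1>0$, the derivative $\dot h_3=2b_3h_1h_2$ has a positive lower bound. Also $h$ is bounded as long as $h_3$ is. Hence $h_3(s_0)=0$ for some $s_0<0$, and $h(s_0-s)=R_3h(s_0+s)$.

For the generic midpoint $h(s_0+\epsilon)$ we have $D^{(3)}(s)=\epsilon\dot h(s_0+s)+o(\epsilon)$. Letting $\epsilon\to0$ in (7) shows that $H(\dot h)/K(\dot h)=\zeta_3(s-s_0)$ at time $s$. By §6.1, applied to these midpoints, the even function $\zeta_3$ decreases on $[0,t-s_0]$. Therefore
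$$\Theta=2\sqrt k\int_{-t}^t\zeta_3(s-s_0)\,ds\le2\sqrt k\int_{-t}^t\zeta_3(s)\,ds=2\psi_3(t)<\pi .$$
This contradicts Step 1. ∎

### 6.3. Uniqueness

**Lemma 9.** *The map $x:\mathcal U\to\Omega$ is injective.*

*Proof.* Segments with $t\ge\epsilon$ that end in a given compact subset of $\Omega$ form a compact set. Indeed, Lemma 2 bounds $\int h_1$, and $|(\log h_1)^{\cdot}|\le\mathrm{const}\cdot h_1$ then bounds $h$.

By Lemma 8, a path in $\Omega$ can therefore be lifted to $\mathcal U$ as long as $t$ stays away from $0$. Distinct lifts stay distinct. Along a lift, the first variation formula reads
$$2\,dt=\langle p,dx\rangle.$$
Suppose two segments have the same endpoint. We move that endpoint to the axis in three stages.

*Stage 1.* Move along the normalized vectors $(q_0,q_1,q_2,sq_3)$, with $s$ decreasing from $1$ to $0$. Both $c$ and $q_2/|z|$ are constant, so the path stays in $\Omega$.

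Since $\langle p,x\rangle=0$, the length can decrease only where $p_3q_3<0$. There Lemma 7 and (7) give $0<k\le1/a_3$ and $\psi_3>\pi/2$. As $\zeta_3\le a_1$, this forces $t\ge\pi\sqrt{a_3}/(4a_1)$. So both lifts exist.

Now $q_3=0$, and hence $m_3=0$. By symmetry assume $q_2\ge0$. From $\delta<x\cdot\delta<2\pi-\delta$ and (5) we get $q_1-q_2\cos\delta>0$.

The set $\{m:\ m_3=0,\ ka_3\le1\}$ is compact. So along any path in $\{q_3=0,\ q_1>0\}$, the half-length $t$ has a positive lower bound wherever $ka_3\le1$. It remains to control the parts of the lifts where $ka_3>1$.

*Stage 2.* Put $y=q_2-q_1\cos\delta$ and $v=e_1\cos\delta+e_2$. If $y>0$, follow $\exp(-sv)\,x\,\exp(-sv)$ until $y=0$. This flow preserves $q_3=0$ and the value of $q_1-q_2\cos\delta$. Hence $q_1,q_2>0$ as long as $y\ge0$. Since $V_v(\pm\delta)=0$, it also preserves the inequality $x\cdot\delta<2\pi-\delta$. So the path stays in $\Omega$.

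The function $\ell=q_0\sin\delta-y$ is initially positive by (6), and
$$\dot\ell=2\ell\sin\delta,\qquad\dot y=-2(\ell+y)\sin\delta .$$
Thus $y$ reaches $0$ in finite time. The length changes at the rate
$$-2\langle E,v\rangle=\frac{2(\xi_2-\xi_1)}{\rho\sqrt{b_1b_3}},$$
which is positive when $ka_3>1$. So both lifts exist.

*Stage 3.* Now $y\le0$. Decrease $q_2$ to $0$ with $c$ fixed. The path stays in $\Omega\cap\{y\le0,\ q_1>0\}$. Since $\sqrt{b_1b_3}\,y=B_2\xi_2-B_1\xi_1$, Lemma 7 excludes $ka_3>1$. So both lifts exist.

We obtain two distinct segments in $\mathcal U$ ending at one point $(c,0)$. Both have $m_2=m_3=0$ and $2t\sqrt{a_1}=c$, which is a contradiction. ∎

### 6.4. Conclusion

Let a geodesic segment end at $x\in\Omega$. By Lemmas 2 and 1(a), a longest arc to $x$ exists and is a geodesic. By Lemma 9 it is the given segment.

Now allow $a_3=0$ or $a_3=a_1$. The angle $\delta$ depends continuously on $a$. So a segment ending in $\Omega$ is a limit of such segments for parameters $0<a_3<a_1<a_2$, and it is longest by Lemma 1(c).

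A segment ending on $\partial\Omega$ is a limit of its proper subarcs, so it is longest too. A segment ending outside $\overline\Omega$ is not longest, by Lemma 3. This proves Theorem B(1).

Existence in Theorem B(2) is Lemma 2. A longest arc of positive length ending in $\Omega$ extends to a longer longest arc, so it is unique by Lemma 1(b). ∎

**Remark.** For $a_3>0$, null geodesics are limits of timelike ones, so Lemma 1(c) settles them as well. In Theorem A they have $K(h)<0$ and are longest forever. In Theorem B they are longest while they lie in $\Omega$, and are not longest outside $\overline\Omega$.
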